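\documentclass[a4paper]{amsproc}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\theoremstyle{plain}
 \newtheorem{thm}{Theorem}[section]
 \newtheorem{prop}{Proposition}[section]
 \newtheorem{lem}{Lemma}[section]
 \newtheorem{cor}{Corollary}[section]
 \newtheorem{fac}{Fact}[section]
\theoremstyle{definition}
 \newtheorem{ex}{Example}[section]
 \newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
 \newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\mr}{\mathrm}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dlog}{dlog}

\title{Minimal models of potentially ordinary abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

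\begin{document}

\begin{abstract}
We prove that a potentially ordinary abelian variety over a complete discrete valuation field with algebraically closed residue field has a log minimal model over the valuation ring. There is no restriction on the dimension, the residue characteristic or the wild ramification. In residue characteristic different from $2$ we determine all its log minimal models: they are the Galois quotients of the projective toroidal models.
\end{abstract}

\maketitle

\section*{Introduction}
An abelian variety $A$ over a discrete valuation field $K$ has many proper models, and one would like to single out the good ones. Kodaira and N\'eron did so for elliptic curves, for every type of reduction. In higher dimension there are two approaches.

The first is uniformisation, and it requires semi-stable reduction. It attaches a toroidal model $A_\Sigma$ to a periodic polytope decomposition $\Sigma$, see \cite{Mu,FC,Ku,AN}. In the split totally degenerate case, Zhao \cite{Zh} showed that all the $A_\Sigma$ exist as algebraic spaces, and built from them a log abelian variety in the sense of \cite{KKN}. The second approach is the minimal model program, which makes sense for any reduction. Minimal models are known to exist in equal characteristic $0$, and for abelian surfaces in residue characteristic $p>5$ by \cite{BMP}. In general their existence is a conjecture, see Koll\'ar \cite{Ko}.

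The natural way to join the two is to pass to the Galois extension $L$ over which $A$ becomes semi-stable, and to divide $A_\Sigma$ by $\Gamma=\mr{Gal}(L/K)$. If $L/K$ is tame, it is well known that the quotient is log canonical. If $L/K$ is wild, then log discrepancies drop by a different. No resolution of the resulting quotient singularities is known in general, and they can fail to be log canonical already for elliptic curves.

In this paper we treat arbitrary wild ramification when $A$ is potentially ordinary, i.e. when the abelian part of its semi-stable reduction is ordinary. This includes all potentially totally degenerate abelian varieties. We show that $A_\Sigma/\Gamma$ is then a log minimal model, in equal and mixed characteristic and for every $p$. For $p\neq2$ we show that there are no other log minimal models, and that the model can be chosen $\Q$-factorial and dlt. So the two approaches select the same degenerations. It also follows that the essential skeleton of $A$ is Berkovich's skeleton, which Halle and Nicaise \cite{HN} proved over $\mathbb C((t))$.

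We use the weight function of Musta\c t\u a and Nicaise \cite{MN} and its differential description by Temkin \cite{Te}. For curves, its relation to wild base change is studied in \cite{Wa}. The closest result on wild quotients in higher dimension seems to be Yasuda's theorem that permutation quotients over a field are canonical \cite{Ya}. Our bound for the different combines Tate's normalised traces \cite{Ta} with the idea behind the theorem that $F$-pure singularities are log canonical \cite{HW}. To make the bound strict we use Milnor $K$-theory.

Section 1 fixes notation and recalls the toroidal models. In section 2 we state the main result, Theorem \ref{main}, and reduce it to an inequality between a different and a weight. Section 3 proves this inequality for valued fields with equivariant logarithmic coordinates, see Theorem \ref{local}. In section 4 we construct such coordinates on $A$, finish the proof, and show by examples that the hypotheses cannot be dropped.

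\section{Setting-up}
Let $R$ be a complete discrete valuation ring with fraction field $K$, uniformiser $\pi$ and algebraically closed residue field $k$ of characteristic $p\geq0$. Valuations on extensions of $K$ are normalised so that $\pi$ has value $1$, and are written $v$ when no confusion can arise.

Let $A$ be an abelian variety over $K$ of dimension $d\geq1$. A \textbf{model} of $A$ is a normal flat projective $R$-scheme with generic fibre $A$. A valuation of the function field $K(A)$ is \textbf{divisorial} if it comes from a component of the special fibre of a model.

Let $L$ be the smallest extension of $K$ over which $A$ is semi-stable, with valuation ring $R_L$. Let $\Gamma=\mr{Gal}(L/K)$ and let $P\subset\Gamma$ be the wild inertia subgroup. Let $G$ be the identity component of the N\'eron model of $A_L$, and let
$$0\to T\to\tilde G\to B\to0$$
be the Raynaud extension over $R_L$, so that $A_L^{\mr{an}}=\tilde G_L^{\mr{an}}/Y$ for a lattice $Y\subset\tilde G(L)$. Let $X$ be the character group of $T$. We view $Y$ as a lattice in $E:=\Hom(X,\Q)$. The group $\Gamma$ acts compatibly on all these objects.

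Let $\omega_A$ and $\omega_G$ generate the invariant $d$-forms on the N\'eron model of $A$ and on $G$ respectively. Then $\omega_G/\omega_A\in L^\times$, and its valuation is Chai's \textbf{base change conductor} $c(A)$ \cite{Ch}.

\begin{defn}
We call $A$ \textbf{tame} if $P=1$. We call $A$ \textbf{potentially ordinary} if $p>0$ and $B_k$ is ordinary ($B=0$ is allowed). In that case the formal group of $G$, which is also that of $\tilde G$, is a split formal torus. Its character group $M$ is a free $\Z_p$-module of rank $d$ with an action of $\Gamma$.

We say that $A$ satisfies \textbf{condition (S)} if $A$ is tame, or if $A$ is potentially ordinary and $P$ acts trivially on $\det M$.
\end{defn}

For odd $p$ the group $\Z_p^\times$ has no element of order $p$, so every potentially ordinary $A$ satisfies (S).

\begin{lem}\label{faithful}
The group $\Gamma$ acts faithfully on $G_k$. Hence it acts faithfully on $M$ if $A$ is potentially ordinary.
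\end{lem}
\begin{proof}
Suppose that $\gamma$ acts trivially on $G_k$, and let $l\ne p$ be a prime. Then $\gamma$ acts trivially on $T_l(G_k)$ and on $X$. By means of a polarisation, it also acts trivially on $T_l(A)/T_l(G_k)=Y\otimes\Z_l$. So the absolute Galois group of $L^\gamma$ acts unipotently on $T_l(A)$, and $A$ is semi-stable over $L^\gamma$ by \cite[IX, 3.5]{SGA}. Thus $\gamma=1$.
\end{proof}

As in \cite{Zh}, an \textbf{admissible decomposition} is a $Y$-stable decomposition of $E$ into polytopes meeting along faces, with finitely many $Y$-orbits. For $u\in E_\R$ let $\eta_u$ be the corresponding point of the skeleton $E_\R/Y\subset A_L^{\mr{an}}$, see \cite[6.5]{Be}. It is a valuation of $L(A)$, and it is divisorial if and only if $u\in E$. The following is the standard theory of theta functions and of Mumford's construction, see \cite{Mu}, \cite[Chap. III]{FC}, \cite{Ku}, \cite[\S4]{Gu} and \cite{FRSS}.

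\begin{fac}\label{mumford}
Let $\mc L$ be an ample line bundle on $A_L$.
\begin{enumerate}[(a)]
\item For $u\in E$ the fibre of $\mc L$ at $\eta_u$ carries a $\Q$-valued valuation, with the following property. If $0\neq\theta\in H^0(A_L,\mc L^n)$, then the valuation $\theta^{\mr{trop}}(u)$ of $\theta$ is a concave piecewise affine function of $u$, and $\theta^{\mr{trop}}+nQ$ is $Y$-periodic. Here $Q$ is a rational quadratic polynomial independent of $\theta$. Its quadratic part is positive definite, and is $\Gamma$-invariant if $\mc L$ is defined over $K$.
\item Let $\varphi$ be a concave rational piecewise affine function such that $\varphi+Q$ is $Y$-periodic. Its domains of linearity form an admissible decomposition $\Sigma$. The toroidal model $A_\Sigma$ is projective over $R_L$. For sufficiently divisible $n$, the function $n\varphi$ defines an ample extension of $\mc L^n$ to $A_\Sigma$, whose sections are the $\theta$ with $\theta^{\mr{trop}}\geq n\varphi$.
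\item The special fibre of $A_\Sigma$ is a union of $G_k$-orbits $O_\sigma$, $\sigma\in\Sigma/Y$. The stabiliser of $O_\sigma$ is finite over the subtorus $T_\sigma\subset T_k$ whose cocharacters span the directions of $\sigma$. If $u$ lies in the relative interior of $\sigma$, the centre of $\eta_u$ is the generic point of $O_\sigma$. An element $\gamma\in\Gamma$ carries $A_\Sigma$ to $A_{\gamma\Sigma}$, compatibly with these structures.
\item The model $A_\Sigma$ is log smooth over $R_L$, and $\omega_G$ generates its sheaf of relative logarithmic $d$-forms.
\end{enumerate}
\end{fac}

We call $\Sigma$ \textbf{projective} if it arises as in (b) for some $\mc L$ and $\varphi$. If $\mc L$ is defined over $K$, the Delaunay decomposition of $(Y,Q)$ is projective and $\Gamma$-stable. By equivariant toric resolution followed by a barycentric subdivision, we get a projective $\Gamma$-stable $\Sigma$ such that the cones over its cells are regular and no two vertices of one cell are equivalent under $Y\rtimes\Gamma$, cf. \cite{Ku}. We call such a $\Sigma$ \textbf{fine}. Then $A_\Sigma$ is regular and its special fibre has strict normal crossings.

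\section{Log minimal models and admissible decompositions}

\begin{defn}
A model $\mc X$ of $A$ is \textbf{log minimal} if $K_{\mc X/R}+\mc X_{k,\mr{red}}$ is $\Q$-Cartier and nef over $R$, and the pair $(\mc X,\mc X_{k,\mr{red}})$ is log canonical.
\end{defn}

The main result of this paper is the following theorem.

\begin{thm}\label{main}
Let $A$ be tame or potentially ordinary.
\begin{enumerate}[(a)]
\item For every $\Gamma$-stable projective admissible decomposition $\Sigma$, the quotient $A_\Sigma/\Gamma$ is a log minimal model of $A$. In particular, $A$ has a log minimal model over $R$.
\item Assume {\rm(S)}, which is automatic if $p\neq2$. Then every log minimal model of $A$ is $A_\Sigma/\Gamma$ for a unique such $\Sigma$.
\end{enumerate}
\end{thm}

We first translate the problem into one about weights. We need them for a slightly larger class of fields than completed function fields.

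\begin{defn}
A \textbf{$d$-field} over $K$ is a complete discretely valued extension $F$ of $K$, with ring of integers $O_F$ and residue field $\kappa$, such that $\dim_\kappa\Omega^1_{\kappa/k}=d$ and the $\pi$-adic completion of $\Omega^1_{O_F/R}$ has rank $d$.

Let $\Omega_{F/K}$ be the completed module of logarithmic differentials of $O_F$ over $R$. It is a finite $O_F$-module of rank $d$, generated by the $\dlog f$ with $f\in F^\times$. Let $\ell$ be the length of $O_F$-modules, normalised by $\ell(O_F/c)=v(c)$. The \textbf{weight} of a non-zero form $\omega=c\,\alpha_1\wedge\dots\wedge\alpha_d\in\bigwedge^d(\Omega_{F/K}\otimes F)$, with $c\in F$ and $\alpha_i\in\Omega_{F/K}$, is
$$\wt_{F/K}(\omega):=v(c)+\ell\big(\Omega_{F/K}/\langle\alpha_1,\dots,\alpha_d\rangle\big).$$
We use the same definitions over finite extensions of $K$.
\end{defn}

The completion of $K(A)$ at a divisorial valuation is a $d$-field. Weights do not change under completed unramified extensions. For a finite separable extension $F'/F$, the \textbf{log different} is $\delta(F'/F):=\ell(\Omega_{F'/F})$. It is additive in towers and vanishes for tame extensions. The next lemma is standard, cf. \cite[\S4]{MN} and \cite[\S\S5, 8]{Te}.

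\begin{lem}\label{weights}
Let $F$ be a $d$-field over $K$ with uniformiser $t$.
\begin{enumerate}[(a)]
\item We have $\wt_{F/K}(\omega)=(\ord\omega+1)v(t)-v(\pi)$, where $\ord$ is the order with respect to the canonical module of $O_F/R$.
\item If $F'/F$ is finite separable, then $\wt_{F'/K}(\omega)=\wt_{F/K}(\omega)+\delta(F'/F)$ and
$$\delta(F'/F)=\min_{z\in F'^\times}\big(v(\Tr z)-v(z)\big).$$
If $F$ contains a finite separable extension $L$ of $K$, then $\wt_{F/K}=\wt_{F/L}+\delta(L/K)$.
\item For any finite extension $F'/F$ of $d$-fields, separable or not, the trace map on $d$-forms satisfies $\wt_{F/K}(\Tr\omega')\geq\wt_{F'/K}(\omega')$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $O_F=C[[t]]/(\pi-\varepsilon t^N)$, with $C$ formally smooth over $R$ and $\varepsilon$ a unit. Then the ordinary and the logarithmic differentials are both presented by $d+1$ generators and one non-zero relation. Their determinants differ by the factor $\pi/t$, which gives (a).

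Let $e$ be the ramification index of $F'/F$. The canonical module of $O_{F'}$ is $\Hom_{O_F}(O_{F'},-)$ of that of $O_F$. In the separable case let $s$ be the exponent of the usual different, so that $\delta(F'/F)=(s-e+1)v(t)/e$. The formulas for weights in (b) follow from (a) and the transitivity of canonical modules. The formula for $\delta$ follows from $\Tr(\mathfrak m_{F'}^n)=\mathfrak m_F^{\lfloor(n+s)/e\rfloor}$, see \cite[III, Prop. 7]{Se}.

The trace preserves canonical modules, so $\ord(\Tr\omega')\geq\lfloor\ord(\omega')/e\rfloor$. As $\lfloor n/e\rfloor+1\geq(n+1)/e$ for all integers $n$, we get (c).
\end{proof}

For a divisorial valuation $\nu$ of $K(A)$, let $\wt(\nu)$ be the weight of $\omega_A$ in the completion at $\nu$.

\begin{lem}\label{criterion}
A model $\mc X$ is log minimal if and only if every component of $\mc X_k$ minimises $\wt$ among all divisorial valuations.
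\end{lem}
\begin{proof}
Write $\mc X_k=\sum N_iZ_i$, and let $\nu_i$ be the valuation of $Z_i$. By Lemma \ref{weights}(a),
$$\mr{div}(\omega_A)+\mc X_{k,\mr{red}}=\sum(\wt(\nu_i)+1)N_iZ_i.$$
By Zariski's lemma, this vertical divisor is $\Q$-Cartier and nef if and only if it is a multiple of $\mc X_k$, that is, if and only if all $\wt(\nu_i)$ have the same value $\mu$. In that case, a divisor over $\mc X$ with valuation $\nu$ and multiplicity $N>0$ in the special fibre has log discrepancy $N(\wt(\nu)-\mu)$. Divisors with centre in the smooth generic fibre have positive log discrepancy.
\end{proof}

Let $w$ be a divisorial valuation of $L(A)$, with restriction $\nu$ to $K(A)$. Let $a(w)$ be the weight over $L$ of $\omega_G$ at $w$, and let $\delta(w)$ be the log different of the extension of completions. Lemma \ref{weights}(b) gives
\begin{equation}\label{hurwitz}
\wt(\nu)=\big(a(w)-\delta(w)\big)+\delta(L/K)-c(A).
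\end{equation}
Take $\Sigma$ fine. By Fact \ref{mumford}(d), $a(w)$ is a positive multiple of the log discrepancy of $w$ for the normal crossings pair formed by $A_\Sigma$ and its reduced special fibre. The log canonical places of this pair are its monomial valuations \cite[\S4]{MN}. Hence
\begin{equation}\label{upstairs}
a(w)\geq0,\quad\text{with equality if and only if $w=\eta_u$ for some $u\in E$.}
\end{equation}
Everything thus depends on comparing $\delta(w)$ with $a(w)$.

\begin{prop}\label{key}
If $A$ is tame or potentially ordinary, then $\delta(w)\leq a(w)$ for every divisorial valuation $w$ of $L(A)$. Under {\rm(S)}, equality holds only for the valuations $\eta_u$.
\end{prop}

This will be proved in section 4. The other ingredient is a converse to Mumford's construction.

\begin{prop}\label{converse}
Let $\mc X'$ be a model of $A_L$ such that every component of its special fibre has a valuation of the form $\eta_u$. Then $\mc X'=A_\Sigma$ for a unique projective $\Sigma$.
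\end{prop}
\begin{proof}
Let $V\subset E$ be the set of those $u$. It is a non-empty finite union of cosets of $Y$. Choose an ample line bundle $\mc L$ on $\mc X'$, and apply Fact \ref{mumford} to its generic fibre. For $u\in V$ let $h(u)$ be the valuation of a generator of $\mc L$ at the corresponding generic point of $\mc X'_k$. Then $h+Q$ is $Y$-periodic. Since $\mc X'$ is normal,
$$H^0(\mc X',\mc L^n)=\{\theta\in H^0(A_L,\mc L^n)\mid\theta^{\mr{trop}}\geq nh\text{ on }V\}.$$
Let $\varphi$ be the least concave function with $\varphi\geq h$ on $V$. Then $\varphi+Q$ is $Y$-periodic. As the quadratic part of $Q$ is positive definite, $\varphi$ is rational piecewise affine, and its domains of linearity form a weighted Delaunay decomposition $\Sigma$. Since $\theta^{\mr{trop}}$ is concave, the condition on $\theta$ above is equivalent to $\theta^{\mr{trop}}\geq n\varphi$. By Fact \ref{mumford}(b), $\mc X'$ and $A_\Sigma$ are the Proj of the same graded ring.

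Finally $A_\Sigma$ determines $\Sigma$. Indeed, by Fact \ref{mumford}(c), the relative interiors of the cells are the connected components of the fibres of the map sending $u\in E_\R$ to the centre of $\eta_u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, granting Proposition \ref{key}]
By (\ref{hurwitz}), (\ref{upstairs}) and Proposition \ref{key}, the minimum of $\wt$ is $\delta(L/K)-c(A)$, and the restrictions of the $\eta_u$ attain it. The components of $A_\Sigma/\Gamma$ are such restrictions, so (a) follows from Lemma \ref{criterion}.

Now assume (S). Let $\mc X$ be log minimal, and let $\mc X'$ be its normalisation in $L(A)$, which is a model of $A_L$. By Lemma \ref{criterion}, every component $w$ of $\mc X'_k$ satisfies $\delta(w)=a(w)$, so it is some $\eta_u$. Hence $\mc X'=A_\Sigma$ for a unique $\Sigma$ by Proposition \ref{converse}. As $\Gamma$ acts on $\mc X'$, the decomposition $\Sigma$ is $\Gamma$-stable. As $\mc X$ is normal, $\mc X=\mc X'/\Gamma$.
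\end{proof}

\section{The different of a field with logarithmic coordinates}
In this section $p>0$, and $L/K$ is any Galois extension whose group $P$ is a non-trivial $p$-group.

For a complete discretely valued field $F\supset K$, put $U_F=1+\mathfrak m_F$ and $\widehat{F^\times}=\varprojlim F^\times/F^{\times p^n}$. The group $U_F$ is $p$-adically complete and $F^\times/U_F$ has no $p$-torsion. So $U_F$ is a subgroup of $\widehat{F^\times}$ with torsion-free quotient. If an automorphism $\gamma$ of $p$-power order acts trivially on the residue field, then
\begin{equation}\label{unit}
\gamma f/f\in U_F\quad\text{for all }f\in\widehat{F^\times},
\end{equation}
since this holds for $f\in F^\times$. For a $d$-field, the map $\dlog$ extends $\Z_p$-linearly to $\widehat{F^\times}$.

\begin{thm}\label{local}
Let $F$ be a $d$-field over $K$ with separably closed residue field, such that $F'=F\otimes_KL$ is a field. Let $M$ be a free $\Z_p$-module with basis $m_1,\dots,m_d$ on which $P$ acts faithfully. Let $x:M\to\widehat{F'^\times}$ be a $P$-equivariant $\Z_p$-linear map such that
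$$\omega:=\dlog x(m_1)\wedge\dots\wedge\dlog x(m_d)$$
is non-zero in $\bigwedge^d(\Omega_{F'/L}\otimes F')$. Then
$$\delta(F'/F)\leq\wt_{F'/L}(\omega).$$
The inequality is strict if $P$ acts trivially on $\det M$.
\end{thm}

Up to a unit, $\omega$ does not depend on the basis. All weights in this section are taken over $L$.

The proof uses the tower of $p$-power roots of $x$. By Kummer theory, $x$ is the class of a torsor under the pro-finite group scheme $\Lambda=\Hom(M,\Z_p(1))$, that is, of a tower of finite $F'$-algebras $F_n$. Explicitly, if $q=p^n$ and $x(m_i)=\xi_i\zeta_i^q$ with $\xi_i\in F'^\times$ and $\zeta_i\in\widehat{F'^\times}$, then
$$F_n=F'[y_1,\dots,y_d]/(y_1^q-\xi_1,\dots,y_d^q-\xi_d).$$
The torsor has no non-trivial automorphism, since $F'$ contains only finitely many $p$-power roots of unity. As its class is $P$-invariant, the action of $P$ lifts uniquely to the tower, compatibly with the action on $\Lambda$. In particular, the projection $\lambda:F_n\to F'$ onto the degree zero part of the grading by $M/qM$ is $P$-equivariant.

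The algebra $F_n$ is a product of $d$-fields over $L$. Indeed, in characteristic $0$ it is \'etale. In characteristic $p$ the $\dlog\xi_i$ form a basis of $\Omega_{F'/L}\otimes F'$, so $F_n$ is a field whose differentials are spanned by the $\dlog y_i$.

Let $H$ be a factor of $F_n$, let $D\subset P$ be its stabiliser, and put $H_0=H^D$. The group $D$ acts trivially on the residue field of $H$, because that of $F$ is separably closed. The part of the tower above $H$ defines a $D$-equivariant map
$$x_H:M\to\widehat{H^\times}\quad\text{with}\quad x_H^q=x.$$
Put $\omega_H=\bigwedge_i\dlog x_H(m_i)$ and $\delta_H=\delta(H/H_0)$. Note that $\wt(\omega_H)\geq0$.

\begin{lem}\label{descent}
For every $n$ we have
$$\wt(\omega)-\delta(F'/F)\geq\min_H\big(\wt(\omega_H)-\delta_H\big),$$
where $H$ runs over the factors of $F_n$.
\end{lem}
\begin{proof}
Let $\omega_n=(\omega_H)_H$. We claim that
\begin{equation}\label{trace}
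\Tr_{F_n/F'}(z\omega_n)=\lambda(z)\omega\quad\text{for }z\in F_n.
\end{equation}
In characteristic $0$ this holds because $\omega_n=q^{-d}\omega$ and $\Tr z=q^d\lambda(z)$. In characteristic $p$ we have $x_H(m_i)=y_i\zeta_i$, and the differentials of $F'$ vanish in $\Omega_{H/L}\otimes H$. So $\omega_n=\bigwedge\dlog y_i$ and $\omega=\bigwedge\dlog\xi_i$, and (\ref{trace}) is the usual formula for the trace of the $q$-th power map of a torus.

Choose one factor $H$ in each $P$-orbit. By Lemma \ref{weights}(b) there is $z_H\in H$ with
\begin{equation}\label{zH}
\Tr_{H/H_0}z_H=1,\qquad v(z_H)=-\delta_H.
\end{equation}
Let $z\in F_n$ have the component $z_H$ in each chosen factor and $0$ in the others. Then $\sum_{\gamma\in P}\gamma z=1$. Applying $\lambda$ we get $\Tr_{F'/F}\lambda(z)=1$, whence $\delta(F'/F)\leq-v(\lambda(z))$. On the other hand, (\ref{trace}) and Lemma \ref{weights}(c) give
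$$v(\lambda(z))+\wt(\omega)\geq\min_H\big(\wt(\omega_H)-\delta_H\big).\qedhere$$
\end{proof}

\begin{lem}\label{small}
As $n\to\infty$, the number $\delta_H$ tends to $0$, uniformly in the factor $H$ of $F_n$.
\end{lem}
\begin{proof}
We first show that for any elements $f_\gamma\in H^\times$ with $\gamma f_\gamma\ne f_\gamma$,
\begin{equation}\label{bound}
\delta_H\leq s:=\sum_{1\neq\gamma\in D}v(\gamma f_\gamma/f_\gamma-1).
\end{equation}
Expand the product
$$\prod_{1\ne\gamma\in D}\frac{1\otimes f_\gamma-\gamma f_\gamma\otimes1}{(f_\gamma-\gamma f_\gamma)\otimes1}=\sum_j b_j\otimes c_j\in H\otimes_{H_0}H.$$
Then $v(b_jc_j)\geq-s$. For $\tau\in D$, the sum $\sum_jb_j\tau(c_j)$ is $1$ if $\tau=1$ and $0$ otherwise. Hence $\sum_jb_j\Tr(c_j)=1$. So some $j$ has $v(\Tr c_j)\leq-v(b_j)\leq v(c_j)+s$, and (\ref{bound}) follows from Lemma \ref{weights}(b).

The map $x$ is injective. In characteristic $0$ this is immediate from $\omega\neq0$. In characteristic $p$, $\omega\ne0$ shows that $x$ is non-trivial on primitive vectors, and $\widehat{F'^\times}$ is torsion-free.

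For each $\gamma\ne1$ in $P$ fix $m\in M$ with $\gamma m\neq m$. Then $u_\gamma:=x(\gamma m-m)$ lies in $U_{F'}$ by (\ref{unit}), and $u_\gamma\ne1$. If $\gamma\in D$, then $u:=\gamma x_H(m)/x_H(m)$ lies in $U_H$ and $u^{p^n}=u_\gamma$. For a principal unit $y$ we have
$$v(y^p-1)\geq\min\{p\,v(y-1),\ v(y-1)+v(p)\}.$$
Since $v(u_\gamma-1)$ is finite and fixed, $v(u-1)$ tends to $0$ uniformly as $n\to\infty$. Choose $f_\gamma\in H^\times$ congruent to $x_H(m)$ modulo $p^N$-th powers, with $N$ large. By (\ref{unit}), $\gamma f_\gamma/f_\gamma\in uU_H^{p^N}$, so $v(\gamma f_\gamma/f_\gamma-1)=v(u-1)$. Now apply (\ref{bound}).
\end{proof}

\begin{lem}\label{symbols}
Suppose that $P$ acts trivially on $\det M$. For every $n$ and every factor $H$ of $F_n$, there are $f_1,\dots,f_d\in H_0^\times$ with
$$\wt(\dlog f_1\wedge\dots\wedge\dlog f_d)<\wt(\omega_H),$$
where both weights are computed in $H$.
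\end{lem}
\begin{proof}
Take $\gamma\neq1$ in $P$. It has finite order and determinant $1$, so $(\gamma-1)M$ has rank at least $2$. We may therefore assume that $m_1$ and $m_2$ lie in the saturation of $(\gamma-1)M$. Put $x_i=x_H(m_i)$. By (\ref{unit}) for $F'$, some $p$-power of $x_1$ and of $x_2$ lies in $U_H$. Hence $x_1,x_2\in U_H$.

Write $K_*$ for Milnor $K$-theory, and fix a large integer $N$.

\emph{Step 1. There are $\sigma\in K_d(H_0)$ and $c_1,\dots,c_d\in L^\times$ such that}
\begin{equation}\label{symbol}
\sigma=\{x_1,\dots,x_d\}+\sum_i\{c_i,x_1,\dots,\widehat{x_i},\dots,x_d\}\quad\text{in }K_d(H)/p^N.
\end{equation}
In characteristic $p$, the functor $K_d/p^N$ is $W_N\Omega^d_{\log}$ by the Bloch--Gabber--Kato theorem \cite[2.8]{BK}, so it satisfies Galois descent. The symbol $\{x_1,\dots,x_d\}$ is $D$-invariant because $\det M$ is trivial. So we can take all $c_i=1$.

In characteristic $0$ we have $K_d/p^N=H^d(-,\mu_{p^N}^{\otimes d})$ for the fields $H_0$ and $H$, by \cite[5.12]{BK}. Let $\mc G_0\supset\mc G$ be the absolute Galois groups of $L^D$ and $L$. The tower above $H$ is $D$-equivariant, so it descends to a $\Lambda$-torsor over $H_0$. This gives a homomorphism from the absolute Galois group of $H_0$ to $\Lambda\rtimes\mc G_0$. We have
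$$H^j(\Lambda,\mu_{p^N}^{\otimes d})=\textstyle\bigwedge^jM\otimes\mu_{p^N}^{\otimes(d-j)},$$
and $m_1\wedge\dots\wedge m_d$ is $\mc G_0$-invariant. Since $k$ is algebraically closed, $\mc G_0$ has cohomological dimension at most $1$. So the Hochschild--Serre spectral sequence degenerates, and this element lifts to $H^d(\Lambda\rtimes\mc G_0,\mu_{p^N}^{\otimes d})$. On $\Lambda\rtimes\mc G$ each $m_i$ defines a class in $H^1(-,\mu_{p^N})$. There the lift differs from $m_1\cup\dots\cup m_d$ by an element of
$$H^1\big(\mc G,H^{d-1}(\Lambda,\mu_{p^N}^{\otimes d})\big)=(L^\times/p^N)\otimes\textstyle\bigwedge^{d-1}M.$$
The pullback of the lift to $H_0$ gives the required $\sigma$.

\emph{Step 2.} For a discretely valued field, let $U_d\subset K_d$ be generated by the symbols having a principal unit as an entry, and put $\bar K_d=K_d/U_d$. We claim that
\begin{equation}\label{inU}
\sigma\in U_d(H_0)+p^{N-b}K_d(H_0),\qquad\text{where }p^b=|P|^2.
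\end{equation}
If $\kappa$ is the residue field, there is an exact sequence \cite[I, \S4]{BT}
$$0\to K_d(\kappa)\to\bar K_d\to K_{d-1}(\kappa)\to0.$$
The Milnor $K$-groups of a field of characteristic $p$ have no $p$-torsion, by Izhboldin's theorem \cite{Iz}. So $\bar K_d$ has no $p$-torsion, and the sequence stays exact modulo $p^N$. On the two outer terms, the map from $H_0$ to $H$ is the restriction of residue fields, multiplied by $1$ and by the ramification index respectively. By the norm, each of these two maps has kernel modulo $p^N$ killed by $|D|$. Hence the kernel of $\bar K_d(H_0)/p^N\to\bar K_d(H)/p^N$ is killed by $p^b$.

Every symbol on the right of (\ref{symbol}) contains $x_1$ or $x_2$. So $\sigma$ lies in this kernel, and $p^b\sigma\in p^N\bar K_d(H_0)$. As there is no $p$-torsion, (\ref{inU}) follows.

\emph{Step 3.} Apply $\dlog$ over $L$ to (\ref{symbol}) and (\ref{inU}). The terms containing some $c_i$ vanish, and $\dlog(1+g)=\frac g{1+g}\dlog g$. We get
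$$\omega_H=\sum_jg_j\,\dlog f_{j1}\wedge\dots\wedge\dlog f_{jd}+p^{N-b}\alpha,$$
with $v(g_j)>0$, $f_{ji}\in H_0^\times$ and $\wt(\alpha)\geq0$. For large $N$ the last term has greater weight than $\omega_H$. So some term of the sum has weight at most $\wt(\omega_H)$. Since $v(g_j)>0$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Since $\wt(\omega_H)\geq0$, Lemmas \ref{descent} and \ref{small} give the inequality.

Suppose that $P$ acts trivially on $\det M$. Let $\epsilon$ be the valuation of a uniformiser of $F'$. By Lemma \ref{small} we can fix $n$ such that $2\delta_H<\epsilon$ for all factors $H$ of $F_n$. By Lemma \ref{descent} it suffices to prove $\delta_H<\wt(\omega_H)$ for each of them.

We claim that $\dlog f$ vanishes in $\Omega_{H/H_0}$ for every $f\in F'^\times$. With $z_H$ as in (\ref{zH}), put $f_0=\Tr_{H/H_0}(z_Hf)\in H_0$. Then
$$f_0-f=\sum_{\gamma\in D}\gamma(z_H)(\gamma f-f),$$
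and $v(\gamma f-f)\geq v(f)+\epsilon$. Hence $f_0=f(1+g)$ with $v(g)\geq\epsilon-\delta_H>\delta_H$. The module $\Omega_{H/H_0}$ has length $\delta_H$, so it is killed by $g$. Both $\dlog(1+g)$ and $\dlog f_0$ vanish in it, which proves the claim.

In particular the claim applies to $f\in L^\times$, so $\Omega_{H/H_0}$ is a quotient of $\Omega_{H/L}$. With $f_1,\dots,f_d\in H_0^\times$ as in Lemma \ref{symbols}, we conclude that
$$\delta_H=\ell(\Omega_{H/H_0})\leq\ell\big(\Omega_{H/L}/\langle\dlog f_1,\dots,\dlog f_d\rangle\big)<\wt(\omega_H).\qedhere$$
\end{proof}

\section{Logarithmic coordinates on ordinary abelian varieties}
We return to the notation of section 1.

\subsection{}
In this subsection we prove Proposition \ref{key}. Let $w$ be a divisorial valuation of $L(A)$, and let $P_w\subset P$ be the wild inertia group of $w$ over $K(A)$. If $P_w=1$, then $\delta(w)=0$ and the proposition is (\ref{upstairs}). So we assume that $P_w\neq1$ and that $A$ is potentially ordinary.

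Let $F'$ be the completed maximal unramified extension of the completion of $L(A)$ at $w$. The inertia group of $w$ acts on $F'$. Put $F=F'^{P_w}$ and $K_1=L^{P_w}$. Then
$$F'=F\otimes_{K_1}L,\qquad\delta(w)=\delta(F'/F),\qquad a(w)=\wt_{F'/L}(\omega_G).$$
For $m\in M$ let $\omega_m$ be the invariant $1$-form on $\tilde G$, equivalently on $G$, which restricts to $\dlog m$ on the formal group. If $m_1,\dots,m_d$ is a basis of $M$, we may take $\omega_G=\bigwedge\omega_{m_i}$.

\begin{lem}\label{frame}
There is a $P_w$-equivariant $\Z_p$-linear map $x:M\to\widehat{F'^\times}$ such that $\dlog x(m)=\omega_m$ in $\Omega_{F'/L}\otimes F'$ for all $m\in M$.
\end{lem}
\begin{proof}
Since $B_k$ is ordinary, the connected-\'etale sequence over $R_L$ reads
$$0\to\Hom(M,\mu_{p^n})\to\tilde G[p^n]\to B[p^n]^{\text{\'et}}\to0,$$
and its last term is constant. Let $g\in\tilde G(F')$, and consider its Kummer class in the flat cohomology group $H^1(F',\tilde G[p^n])$. The image of this class in $H^1(F',B[p^n]^{\text{\'et}})$ vanishes, because $B(F')=B(O_{F'})$ and $O_{F'}$ is strictly henselian. So the class lifts to $\Hom(M,F'^\times/p^n)$. The lifts form a finite set, and any two differ by a class coming from $L$. Passing to the limit we get
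$$x_g\in\Hom(M,\widehat{F'^\times}),\quad\text{well defined modulo }\Hom(M,\widehat{L^\times}).$$
Here $\widehat{L^\times}\cong\Z_p\times U_L$ injects into $\widehat{F'^\times}$. Modulo $\Hom(M,\widehat{L^\times})$, the map $g\mapsto x_g$ is additive and $P_w$-equivariant. It kills $\tilde G(L)$, since the same construction can be made over $L$.

We claim that $\dlog x_g(m)=g^*\omega_m$. Both sides are additive in $g$, and $\tilde G(F')$ is generated by $T(F')$ and $\tilde G(O_{F'})$. For $g\in T(F')$ we may take $x_g(m)$ to be the value at $g$ of $m|_T\in X\otimes\Z_p$, and the claim is clear. Now let $g\in\tilde G(O_{F'})$, and factor $p^n$ as
$$\tilde G\to\tilde G_n:=\tilde G/\Hom(M,\mu_{p^n})\to\tilde G.$$
The second map is finite \'etale, so $g$ lifts to $g_n\in\tilde G_n(O_{F'})$. Pushing out the first map along $m$ gives an extension of $\tilde G_n$ by $\mu_{p^n}$. Its fibre at a suitable $g_n$ has class $x_g(m)$ modulo $p^n$-th powers. The $\dlog$ of this $\mu_{p^n}$-torsor is a $1$-form on $\tilde G_n$ modulo $p^n$, which is invariant because the torsor is a group extension. On the formal group, the torsor is that of $p^n$-th roots of $m$. So the form is the pullback of $\omega_m$. This proves the claim modulo $p^n$ for every $n$, hence the claim.

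Finally let $g\in\tilde G(F')$ lift the generic point of $A$, which lies in $A(F)$. For $\gamma\in P_w$ we have $\gamma g-g\in Y\subset\tilde G(L)$. So $\gamma\mapsto\gamma x_g/x_g$ is a cocycle with values in $\Hom(M,\widehat{L^\times})$, and it remains to see that it is a coboundary.

As $k$ is algebraically closed, $L^\times$ is a cohomologically trivial $P_w$-module \cite[X, \S7]{Se}. The kernel and cokernel of $L^\times\to\widehat{L^\times}$ are $k^\times$ and $\Z_p/\Z$, which are uniquely $p$-divisible. So $\widehat{L^\times}$ is cohomologically trivial too. Equivalently, it has projective dimension at most one over $\Z_p[P_w]$, and this property passes to its tensor product with the lattice $M^\vee$. Hence $H^1(P_w,\Hom(M,\widehat{L^\times}))=0$. We can therefore make $x_g$ equivariant by multiplying it by an element of $\Hom(M,\widehat{L^\times})$, and this does not change $\dlog x_g$.
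\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
The group $P_w$ acts faithfully on $M$ by Lemma \ref{faithful}. Apply Theorem \ref{local} to $L/K_1$, the field $F$ and the map $x$ of Lemma \ref{frame}. It gives $\delta(w)\leq a(w)$, and $\delta(w)<a(w)$ under (S). This also completes the proof of Theorem \ref{main}.
\end{proof}

\subsection{}
We now draw some consequences and discuss the hypotheses. The \textbf{essential skeleton} of $A$ is the closure in $A^{\mr{an}}$ of the set of divisorial valuations minimising $\wt$, see \cite{MN}. For the counterparts of the next corollary in equal characteristic $0$, see \cite{NX,HN}.

\begin{cor}
Let $A$ be tame or potentially ordinary.
\begin{enumerate}[(a)]
\item The minimal weight of the N\'eron form $\omega_A$ is $\delta(L/K)-c(A)$.
\item Under {\rm(S)}, the essential skeleton of $A$ is $E_\R/(Y\rtimes\Gamma)$. It is a strong deformation retract of $A^{\mr{an}}$.
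\item Under {\rm(S)}, for every fine $\Sigma$ the log minimal model $\mc X=A_\Sigma/\Gamma$ is $\Q$-factorial and the pair $(\mc X,\mc X_{k,\mr{red}})$ is dlt.
\end{enumerate}
\end{cor}
\begin{proof}
Part (a) and the first assertion of (b) follow from (\ref{hurwitz}), (\ref{upstairs}) and Proposition \ref{key}. Berkovich's deformation of $A_L^{\mr{an}}$ onto $E_\R/Y$ \cite[6.5]{Be} is canonical, so it descends to $A^{\mr{an}}=A_L^{\mr{an}}/\Gamma$.

In (c), $\mc X$ is $\Q$-factorial because $A_\Sigma$ is regular. By Proposition \ref{key} and Fact \ref{mumford}(c), the generic points of the log canonical centres are the images of the generic points of the $O_\sigma$. We must show that the pair has strict normal crossings at these points.

Suppose that $\gamma\in\Gamma$ acts trivially on $O_\sigma$. Then it acts trivially on $G_k/T_\sigma$. Some lift of $\gamma$ to $Y\rtimes\Gamma$ preserves $\sigma$, and it fixes every vertex of $\sigma$ because $\Sigma$ is fine. So $\gamma$ acts trivially on $T_\sigma$ as well. Thus $\gamma$ is unipotent and of finite order in the torsion-free ring $\mr{End}(G_k)$, and $\gamma=1$ by Lemma \ref{faithful}. Hence $A_\Sigma\to\mc X$ is \'etale at the generic point of $O_\sigma$. The components through that point lie in distinct $\Gamma$-orbits, so the crossings on $\mc X$ are strict.
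\end{proof}

\begin{ex}
Theorem \ref{main}(b) can fail without (S). Let $p=2$, and let $A$ be the twist by a ramified quadratic extension $L/K$ of an elliptic curve with good ordinary reduction. Here $E=0$, so there is only one quotient $A_\Sigma/\Gamma$. The generator of $\Gamma$ sends a multiplicative coordinate $x$ of the formal group to $x^{-1}$. Let $w$ be the Gauss valuation with $w(x-1)=\rho$. For small rational $\rho>0$ one finds $a(w)=\delta(w)=\rho$, so the inequality of Theorem \ref{local} is sharp. The reduction type of $A$ is $\mr I_n^*$ with $n>0$, see \cite{Lo}. Contracting its four reduced components gives a log minimal model with $n+1$ components.
\end{ex}

\begin{ex}
Theorem \ref{main}(a) can fail for wild $A$ which are not potentially ordinary. Let $K$ be the completed maximal unramified extension of $\Q_3$, and let $A$ be the curve $y^2=x^3+3$. Its discriminant has valuation $5$ and $L=K(3^{1/12})$, so $c(A)=5/12$ and $\delta(L/K)=1$. By Lemma \ref{faithful}, the map $G\to G/\Gamma$ is \'etale at the generic point of $G_k$. So the component of $G/\Gamma$ has weight $7/12$ by (\ref{hurwitz}). The identity component of the N\'eron model of $A$ has weight $0$. Hence $G/\Gamma$ is not log minimal.
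\end{ex}

\begin{rmk}
Our method says nothing about wildly ramified abelian varieties which are not potentially ordinary. The last example shows that in small residue characteristic their minimal models need not be quotients of toroidal models. Nor do we construct terminal minimal models in the sense of \cite{Ko}, or resolve the singularities of $A_\Sigma/\Gamma$.
\end{rmk}

\begin{thebibliography}{FRSS}
\bibitem[AN]{AN} V. Alexeev and I. Nakamura, \emph{On Mumford's construction of degenerating abelian varieties}, Tohoku Math. J. 51 (1999).
\bibitem[BT]{BT} H. Bass and J. Tate, \emph{The Milnor ring of a global field}, in: Algebraic $K$-theory II, Lecture Notes in Math. 342, 1973.
\bibitem[Be]{Be} V. Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Amer. Math. Soc., 1990.
\bibitem[B+]{BMP} B. Bhatt, L. Ma, Zs. Patakfalvi, K. Schwede, K. Tucker, J. Waldron and J. Witaszek, \emph{Globally $+$-regular varieties and the minimal model program for threefolds in mixed characteristic}, Publ. Math. IH\'ES 138 (2023).
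\bibitem[BK]{BK} S. Bloch and K. Kato, \emph{$p$-adic \'etale cohomology}, Publ. Math. IH\'ES 63 (1986).
\bibitem[Ch]{Ch} C.-L. Chai, \emph{N\'eron models for semiabelian varieties: congruence and change of base field}, Asian J. Math. 4 (2000).
\bibitem[FC]{FC} G. Faltings and C.-L. Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.
\bibitem[FRSS]{FRSS} T. Foster, J. Rabinoff, F. Shokrieh and A. Soto, \emph{Non-Archimedean and tropical theta functions}, Math. Ann. 372 (2018).
\bibitem[Gu]{Gu} W. Gubler, \emph{Non-Archimedean canonical measures on abelian varieties}, Compos. Math. 146 (2010).
\bibitem[HN]{HN} L. H. Halle and J. Nicaise, \emph{Motivic zeta functions of degenerating Calabi--Yau varieties}, Math. Ann. 370 (2018).
\bibitem[HW]{HW} N. Hara and K.-i. Watanabe, \emph{F-regular and F-pure rings vs. log terminal and log canonical singularities}, J. Algebraic Geom. 11 (2002).
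\bibitem[Iz]{Iz} O. Izhboldin, \emph{On $p$-torsion in $K^M_*$ for fields of characteristic $p$}, Adv. Soviet Math. 4 (1991).
\bibitem[KKN]{KKN} T. Kajiwara, K. Kato and C. Nakayama, \emph{Logarithmic abelian varieties}, Nagoya Math. J. 189 (2008).
\bibitem[Ko]{Ko} J. Koll\'ar, \emph{N\'eron models, minimal models, and birational group actions}, arXiv:2502.13800.
\bibitem[K\"u]{Ku} K. K\"unnemann, \emph{Projective regular models for abelian varieties, semistable reduction, and the height pairing}, Duke Math. J. 95 (1998).
\bibitem[Lo]{Lo} D. Lorenzini, \emph{Models of curves and wild ramification}, Pure Appl. Math. Q. 6 (2010).
\bibitem[Mu]{Mu} D. Mumford, \emph{An analytic construction of degenerating abelian varieties over complete rings}, Compos. Math. 24 (1972).
\bibitem[MN]{MN} M. Musta\c t\u a and J. Nicaise, \emph{Weight functions on non-Archimedean analytic spaces and the Kontsevich--Soibelman skeleton}, Algebr. Geom. 2 (2015).
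\bibitem[NX]{NX} J. Nicaise and C. Xu, \emph{The essential skeleton of a degeneration of algebraic varieties}, Amer. J. Math. 138 (2016).
\bibitem[Se]{Se} J.-P. Serre, \emph{Local fields}, Springer, 1979.
\bibitem[SGA7]{SGA} A. Grothendieck, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique I}, Lecture Notes in Math. 288, 1972.
\bibitem[Ta]{Ta} J. Tate, \emph{$p$-divisible groups}, in: Proceedings of a Conference on Local Fields, Springer, 1967.
\bibitem[Te]{Te} M. Temkin, \emph{Metrization of differential pluriforms on Berkovich analytic spaces}, arXiv:1410.3079.
\bibitem[Wa]{Wa} A. Waeterschoot, \emph{The different for base change of arithmetic curves}, arXiv:2504.16543.
\bibitem[Ya]{Ya} T. Yasuda, \emph{Quotient singularities by permutation actions are canonical}, arXiv:2408.13504.
\bibitem[Zh]{Zh} H. Zhao, \emph{Degenerating abelian varieties via log abelian varieties}, arXiv preprint, 2014.
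\end{thebibliography}

\end{document}
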